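\documentclass{amsart}
\usepackage{amsmath, amsfonts, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\hl}{\hat\ell}

\begin{document}
\allowdisplaybreaks

\title{The Nonnegative Inverse Eigenvalue Problem for $5\times5$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A list of complex numbers is called \emph{realisable} when it is the spectrum of a matrix with nonnegative entries. Such lists have been characterised only up to length four. We prove that every realisable list of length five is realised by a Hessenberg matrix. This yields a necessary and sufficient condition: for some choice of four real parameters, an explicit polynomial must be a nonnegative combination of nine explicit products. We also characterise the realisable lists of length six and sum zero, and we show that Hessenberg matrices do not suffice for every length.
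\end{abstract}

\maketitle

\section{Introduction}

A list $\sigma:=(\lambda_1,\ldots,\lambda_n)$ of complex numbers is \emph{realisable} when some $n\times n$ matrix with nonnegative entries has spectrum $\sigma$. The \emph{Nonnegative Inverse Eigenvalue Problem} (NIEP) asks for a description of these lists. Throughout, $f(x):=\prod_i(x-\lambda_i)$.

Loewy and London \cite{LL} solved the problem for $n=3$. The case $n=4$ was settled by Meehan \cite{Meehan} and by Torre-Mayo et al.\ \cite{TM}, and a recent proof of Verbeken and Ginis \cite{VG} gives a criterion with one auxiliary parameter. For $n=5$, the problem has remained open outside special cases, such as that of trace zero, due to Laffey and Meehan \cite{LM}; see the survey \cite{Survey}. Lists whose other entries lie in the left half-plane were treated for all $n$ by Laffey and \v{S}migoc \cite{LS}, and Ellard and \v{S}migoc refined their result as follows:

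\begin{theorem}{\bf\cite{ES}}
Let $\sigma$ be self-conjugate, with $\lambda_1\geq0$ and $\mathrm{Re}\,\lambda_i\leq0$ for $i\geq2$, and let $a_1\geq\cdots\geq a_n\geq0$. A nonnegative matrix with spectrum $\sigma$ and diagonal $(a_1,\ldots,a_n)$ exists precisely when $\sum a_i=\sum\lambda_i$ and $\sum a_i^2\leq\sum\lambda_i^2$. In that case
\begin{equation}\label{eq:ES}
f(x)=\prod_{i=1}^n(x-a_i)-\sum_{j=2}^nb_j\prod_{i=1}^{n-j}(x-a_i),\qquad b_j\geq0,
\end{equation}
so that a companion matrix plus a diagonal matrix realises $\sigma$.
\end{theorem}

The idea behind this theorem is to fix the diagonal first, and to expand what remains of $f$ in the characteristic polynomials of the leading principal submatrices. We keep this idea, but we fix the $2$-cycles along with the diagonal, and we expand from two opposite corners of the matrix. For $n=5$, we show that this captures every realisable list. The method also solves the trace zero problem for $n=6$ (Theorem \ref{thm:six}).

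Several other ingredients are borrowed. Working with cycle weights, maximising the last coefficient of $f$ and seeking Hessenberg realisations is the approach of \cite{TM}. Our optimality conditions are related to Laffey's conditions for extreme matrices \cite{Laffey}, and we shift weights in the manner of Motzkin and Straus \cite{MS}.

\section{Statement of main result}

For real $\xi$, write $\xi^\pm:=\max(\pm\xi,0)$. Given $a,b\geq0$ and $\xi,\eta\in\mathbb R$, let
\begin{align*}
P_0&:=1, & P_1&:=x-a, & P_2&:=(x-a)(x-\xi^+)-\xi^-,\\
R_0&:=1, & R_1&:=x-b, & R_2&:=(x-b)(x-\eta^+)-\eta^-.
\end{align*}

\begin{theorem}\label{thm:main}
A list $\sigma$ of five complex numbers is realisable if and only if there exist $a,b\geq0$ and $\xi,\eta\in\mathbb R$ such that
\begin{equation}\label{eq:main}
xP_2R_2-f=\sum_{i,j=0}^2c_{ij}P_iR_j\qquad\text{with all }c_{ij}\geq0.
\end{equation}
In that case, $\sigma$ is the spectrum of
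\begin{equation}\label{eq:A}
\left[\begin{array}{ccccc}
a&1&&&\\
\xi^-&\xi^+&1&&\\
c_{02}&c_{12}&c_{22}&1&\\
c_{01}&c_{11}&c_{21}&\eta^+&1\\
c_{00}&c_{10}&c_{20}&\eta^-&b
\end{array}\right].
\end{equation}
\end{theorem}

Once the four parameters are chosen, (\ref{eq:main}) consists of five linear equations in nine nonnegative unknowns. We do not eliminate the parameters. Note that the form (\ref{eq:ES}) alone is not enough: it cannot realise $(1,1,0,-1,-1)$.

We will prove something stronger. A \emph{system} on $V:=\{1,\ldots,n\}$ assigns a weight $w_C\geq0$ to each nonempty $C\subseteq V$. For $S\subseteq V$, let
\[
p_S:=\sum(-1)^kw_{C_1}\cdots w_{C_k}\,x^{|S|-|C_1|-\cdots-|C_k|},
\]
summed over all unordered families of pairwise disjoint nonempty subsets of $S$. Thus $\partial p_V/\partial w_C=-p_{V\setminus C}$ and, for $i\notin S$,
\begin{equation}\label{eq:rec}
p_{S\cup i}=xp_S-\sum_{C\subseteq S}w_{C\cup i}\,p_{S\setminus C}.
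\end{equation}
A nonnegative matrix defines a system, in which $w_C$ is the total weight of the directed cycles with vertex set $C$, and $p_V$ is then its characteristic polynomial. An \emph{interval system} is one whose vertices can be ordered so that every set of positive weight is an interval. Such a system comes from a Hessenberg matrix: put ones on the superdiagonal and the weight of $[i,j]$ in position $(j,i)$.

\begin{theorem}\label{thm:systems}
Every system on five vertices has the same polynomial $p_V$ as some interval system.
\end{theorem}

We write $345$ for $\{3,4,5\}$, and so on. The weights $a_i:=w_i$ are \emph{loops}, and $d_{ij}:=w_{ij}$. Sets of positive weight with two, three and four elements are \emph{edges}, \emph{triples} and \emph{quadruples}. To \emph{rebalance} a pair $ij$ is to change $a_i,a_j,d_{ij}$ without changing $p_{ij}=(x-a_i)(x-a_j)-d_{ij}$.

\begin{proof}[Proof of Theorem \ref{thm:main}, given Theorem \ref{thm:systems}]
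Applying (\ref{eq:rec}) at vertex $3$ shows that (\ref{eq:A}) has characteristic polynomial $xP_2R_2-\sum c_{ij}P_iR_j$. Conversely, if $\sigma$ is realisable, then $f$ is the polynomial of an interval system, and we obtain (\ref{eq:main}) with $P_1=p_1$, $P_2=p_{12}$, $R_1=p_5$ and $R_2=p_{45}$. Rebalance $12$, increasing $a_1$ until $a_2d_{12}=0$. The old $P_1$ is the new $P_1$ plus a nonnegative constant, so the coefficients stay nonnegative. Treat $45$ likewise.
\end{proof}

\section{Short cycles}

Let $M_S$ be the polynomial obtained from $p_S$ by ignoring all sets with more than two elements. This is a weighted matching polynomial. We will use two known results.

\begin{lemma}{\bf\cite{HL,Spier}}\label{lem:HL}
The roots of $M_S$ are real and are interlaced by those of $M_{S\setminus i}$.
\end{lemma}

Since $\partial M_S/\partial a_i=-M_{S\setminus i}$, increasing a loop decreases none of the ordered roots. If all loops vanish, then the roots are symmetric about $0$.

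\begin{lemma}{\bf\cite{Holtz}}\label{lem:Holtz}
If $\nu_1\geq-\nu_2\geq\nu_3\geq\cdots\geq(-1)^{k-1}\nu_k\geq0$, then $(\nu_1,\ldots,\nu_k)$ is the spectrum of a nonnegative tridiagonal matrix with diagonal $(\sum\nu_i,0,\ldots,0)$.
\end{lemma}

In \cite{Holtz} the inequalities are strict; the version above follows by taking limits.

Let $n=5$, and let $\nu_1\geq\cdots\geq\nu_5$ be the roots of $M_V$. Any two sets with at least three elements meet, so
\begin{equation}\label{eq:long}
p_V=M_V-\sum_{|C|\geq3}w_CM_{V\setminus C}.
\end{equation}
By interlacing, each $M_{V\setminus C}$ here is a nonnegative combination of $(x-\nu_1)(x-\nu_2)$, $x-\nu_1$ and $1$. This gives the following:

\begin{observation}
The polynomial of any system on five vertices has the form (\ref{eq:ES}), with $\nu_i$ in place of $a_i$.
\end{observation}

The whole difficulty is that $\nu_4$ and $\nu_5$ may be negative. Without triples, this is easily overcome.

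\begin{lemma}\label{lem:notriple}
Theorem \ref{thm:systems} holds for systems without triples.
\end{lemma}
\begin{proof}
Comparison with the system without loops gives $\nu_3\geq0$, $\nu_2+\nu_4\geq0$ and $\nu_1+\nu_5\geq0$. Consider the pairs $(\nu_5,\nu_2)$ and $(\nu_4,\nu_3)$. Realise each pair with nonnegative sum by a $2\times2$ block. Append the others to $\nu_1$ and apply Lemma \ref{lem:Holtz}. This realises $M_V$ by a nonnegative tridiagonal matrix whose first entry is
\[
b:=\nu_1+\min(0,\nu_2+\nu_5)+\min(0,\nu_3+\nu_4).
\]
We claim that $b\geq a_i$ for each $i$. As $b$ is nondecreasing in the loops, we may assume that the other loops vanish. Then $M_{V\setminus i}$ is even, so interlacing gives $\nu_2+\nu_5\leq0$ and $\nu_3+\nu_4\leq0$. Hence $b=\sum\nu_j=a_i$, proving the claim. By (\ref{eq:long}), $p_V=M_V-q(x-b)-r$ with $q,r\geq0$. Give the intervals $2345$ and $V$ the weights $q$ and $r$.
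\end{proof}

When there are no loops, the same idea works for $n=6$.

\begin{theorem}\label{thm:six}
The roots of $f=x^6-Dx^4-Tx^3+k_4x^2+k_5x+k_6$ form a realisable list if and only if there exist $\rho_1\geq\rho_2\geq\rho_3\geq0$ with sum $D$, and $t$ with $0\leq t\leq T/2$, such that
\begin{gather*}
k_4\leq\rho_1\rho_2+\rho_1\rho_3+\rho_2\rho_3,\qquad k_5\leq(T-t)\rho_1+t\rho_2,\\
\rho_1^3-D\rho_1^2+k_4\rho_1+k_6\leq t(T-t).
\end{gather*}
\end{theorem}

For given $\rho_1$, one takes $\rho_2$ and then $t$ as large as the first two inequalities allow, so only one parameter remains.

\begin{proof}
For sufficiency, give $12,34,56,123,456$ the weights $\rho_1,\rho_3,\rho_2,t,T-t$. The slacks in the three inequalities are the required weights of $3456$, $23456$ and $V$.

Conversely, a realising system has no loops, so $M_V=\prod(x^2-\rho_i)$. Let $D_S$ be the total edge weight inside $S$, and let $C':=V\setminus C$. Then
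\[
f=M_V-\sum_{|C|=3}w_C\,x(x^2-D_{C'})+\sum_{\{C,C'\}}w_Cw_{C'}-\sum_{|C|=4}w_C(x^2-D_{C'})-rx-r',
\]
where $r,r'\geq0$ and the middle sum is over partitions into two $3$-sets. The first inequality follows at once.

By interlacing, $D_S\leq\rho_1$ for $|S|\leq3$, and $M_S(0)\leq\rho_1\rho_2$ for $|S|=4$. If $|C|=3$, then every perfect matching uses an edge from $C$ to $C'$, so $\rho_1\rho_2\rho_3\leq(D-D_C-D_{C'})\rho_1\rho_2$. Thus $D_C+D_{C'}\leq\rho_1+\rho_2$. Label each partition so that $w_C\geq w_{C'}$, and let $t:=\sum w_{C'}$. Then $w_CD_{C'}+w_{C'}D_C\leq w_C\rho_1+w_{C'}\rho_2$, which gives the second inequality. For the third, evaluate the even part of $f$ at $x^2=\rho_1$ and use $\sum w_Cw_{C'}\leq t(T-t)$.
\end{proof}

\section{Optimal systems}

From now on, $n=5$. Let $\mathcal S$ and $\mathcal H$ be the sets of polynomials of systems and of interval systems. We assume that $\mathcal S\neq\mathcal H$ and work towards a contradiction.

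\begin{lemma}\label{lem:opt}
There exists $f\in\mathcal S\setminus\mathcal H$ such that $f+c\notin\mathcal S$ for all $c>0$, and with the following property. For every system with $p_V=f$, there is a linear functional $L$ on the polynomials of degree at most $4$ such that $L(1)=1$ and the numbers $\ell_S:=L(p_S)$, $S\neq V$, satisfy:
\begin{enumerate}
\item[\textup{(i)}] $\ell_S\geq0$, with equality if $w_{V\setminus S}>0$;
\item[\textup{(ii)}] if $\sum\delta_Cp_{V\setminus C}=0$, then
\[
H(\delta):=\sum_{\{C,C'\}\text{ disjoint}}\delta_C\delta_{C'}\,\ell_{V\setminus(C\cup C')}\leq0,
\]
provided that $\delta$ is supported on the sets of positive weight and at most one further set $C$ with $\ell_{V\setminus C}=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $p_V=x^5+k_1x^4+\cdots+k_5$. Then $k_j+\sum_{|C|=j}w_C$ depends only on the weights of smaller sets. Hence $w\mapsto p_V$ is a submersion, and bounds on $k_1,\ldots,k_j$ bound the weights of all sets of size at most $j$. In particular, $\mathcal H$ is closed. Perturbing a counterexample to make all its weights positive, we see that $\mathcal S\setminus\mathcal H$ contains an open set. By Sard's theorem, it contains a polynomial whose coefficients $(k_1,\ldots,k_4)$ form a regular value of $w\mapsto(k_1,\ldots,k_4)$ on the relative interior of every face of the orthant.

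Fix these four coefficients, and let $f\in\mathcal S$ have the largest $k_5$. Subtracting a positive constant preserves $\mathcal H$, so $f\notin\mathcal H$. At every system with polynomial $f$, the four constraints have independent gradients with respect to the positive weights. The first- and second-order conditions for a maximum therefore hold, for a Lagrangian $L(p_V-x^5)$. These are (i) and (ii). If a further set occurs in (ii), replace $\delta$ by $-\delta$ if necessary, so that it points into the orthant.
\end{proof}

We call the systems with polynomial $f$ \emph{optimal}. None of them is an interval system, each has $w_V=0$, and each has a triple, by Lemma \ref{lem:notriple}. For an optimal system, put
\[
\mu:=L(x),\qquad y:=x-\mu,\qquad m:=L(y^2),\qquad u_i:=\mu-a_i=\ell_i\geq0,
\]
so that $\ell_{ij}=m+u_iu_j-d_{ij}$. Also put
\[
z_i:=\ell_{V\setminus i},\qquad \hl_{ijk}:=L(M_{ijk})=\ell_{ijk}+w_{ijk}.
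\]
Thus $z_i\geq0$, with equality if $a_i>0$. An edge $g$ is \emph{ordinary} if its complement is not a triple. We have $\hl_S\geq0$ always, $\hl_S>0$ if $S$ is a triple, and $\hl_{V\setminus g}=0$ if $g$ is an ordinary edge. For $|S|=3$, let $\beta_\tau(S)$ be the coefficient of $y$ in $p_S$, minus $\tau$ times the coefficient of $y^2$.

Subtracting two instances of (\ref{eq:rec}) gives
\begin{align}
\hl_{ikl}-\hl_{jkl}&=(u_i-u_j)\ell_{kl}-(d_{ik}-d_{jk})u_l-(d_{il}-d_{jl})u_k,\label{eq:l}\\
\beta_\tau(ikl)-\beta_\tau(jkl)&=(u_i-u_j)(u_k+u_l-\tau)-(d_{ik}-d_{jk})-(d_{il}-d_{jl}).\label{eq:b}
\end{align}
If there are no quadruples, then, with $S:=V\setminus ij$, it also gives
\begin{equation}\label{eq:z}
z_i-z_j=(u_j-u_i)\ell_S+\sum_{k\in S}\Big((d_{ik}-d_{jk})\ell_{S\setminus k}+(w_{V\setminus jk}-w_{V\setminus ik})u_k\Big).
\end{equation}
If $345$ is a triple, then $\ell_{12}=0$ and, with $\kappa:=L(yp_{12})$,
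\begin{equation}\label{eq:k}
\hl_{12k}=\kappa-d_{1k}u_2-d_{2k}u_1.
\end{equation}
All evaluations of differences $\hl-\hl$, $\beta-\beta$ and $z-z$ below are instances of these formulae.

Note that $p_V$ is affine in the weights of any family of pairwise intersecting sets $C$. If the corresponding polynomials $p_{V\setminus C}$ are linearly dependent, then we may move these weights along a line, keeping $p_V$ fixed, until one of them vanishes. We call this \emph{shifting}.

\begin{lemma}\label{lem:F}
Suppose that $345$ is a triple, $24$ is an ordinary edge, $d_{13}>0$, $d_{15}=d_{35}=0$ and $d_{12}u_3+d_{23}u_1>0$. Then $d_{12}\geq m\geq d_{13}$ and $u_3+u_5<u_2$.
\end{lemma}
\begin{proof}
From $\hl_{123}\geq\hl_{135}$ we obtain $(u_2-u_5)\ell_{13}\geq d_{12}u_3+d_{23}u_1$, so $u_2>u_5$. Substituting $d_{12}=m+u_1u_2$ gives $(u_2-u_5)(m-d_{13})\geq u_3\ell_{15}\geq0$. Hence $m\geq d_{13}$, and the last claim follows from $\ell_{15}\geq m>m-d_{13}$.
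\end{proof}

\begin{lemma}\label{lem:iso}
Suppose that $345$ is a triple, all $u_i>0$, the edges $13$ and $24$ are ordinary, and $5$ lies on no edge. Then $d_{12}=d_{14}=d_{23}=0$.
\end{lemma}
\begin{proof}
Otherwise we may assume that $d_{12}+d_{23}>0$. Lemma \ref{lem:F} gives $d_{12}>0$ and $u_3-u_2<-u_5$, and its mirror image then gives $m\geq d_{24}$. Since $\ell_{45}\geq m$,
\[
0<\hl_{345}-\hl_{245}=(u_3-u_2)\ell_{45}+(d_{24}-d_{34})u_5\leq0,
\]
a contradiction.
\end{proof}

\section{Removing the second triple}

In this section we show that some optimal system has exactly one triple. Suppose not. Choose an optimal system with the fewest edges and, subject to this, the fewest triples and quadruples.

The polynomials of degree at most $2$ annihilated by $L$ form a plane. By shifting, there are therefore exactly two triples and no quadruples. If $e,e'$ are the complements of the triples, then $p_e,p_{e'}$ span this plane, and
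\[
p_e-p_{e'}=(\tau_e-\tau_{e'})y\neq0,\qquad\text{where }\tau_{ij}:=u_i+u_j.
\]
Every $u_i$ is positive, since otherwise one triple could be replaced by the other one and the quadruple $V\setminus i$. The ordinary edges are pairwise disjoint, since two that meet could be shifted together with the triples.

Suppose that $e$ is an edge and that an ordinary edge $g$ meets it. Write $p_{V\setminus e}-p_{V\setminus g}=cp_e+c'p_{e'}$. Taking $\delta_g=1$, $\delta_e=-1$, $\delta_{V\setminus e}=c$ and $\delta_{V\setminus e'}=c'$ gives $H=-c$. Hence $c\geq0$, that is,
\begin{equation}\label{eq:S}
(\tau_e-\tau_{e'})\big(\beta_{\tau_{e'}}(V\setminus e)-\beta_{\tau_{e'}}(V\setminus g)\big)\geq0.
\end{equation}
The same holds with $e$ and $e'$ interchanged.

\begin{lemma}
The pairs $e$ and $e'$ meet.
\end{lemma}
\begin{proof}
Suppose that $e=12$ and $e'=45$. Some edge joins $e$ to $e'$, as otherwise we have an interval system. Let it be $24$. By symmetry, we may assume that any other ordinary edge is $15$ or $13$.

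If $15$ is an edge, then Lemma \ref{lem:iso}, applied to each triple, gives $d_{12}=d_{45}=0$. Then $m=-u_1u_2=-u_4u_5$. Now $\ell_{15}\geq0$ gives $u_1>u_4$, while $\ell_{24}\geq0$ gives $u_4>u_1$. So $d_{15}=0$.

From $\hl_{123}>\hl_{135}$ we obtain $u_2>u_5$, and then $\ell_{15}=d_{12}-u_1(u_2-u_5)\geq0$ gives $d_{12}>0$. If $13$ is an edge, then $u_3<u_2$ by Lemma \ref{lem:F}, so $a_3>0$ and $z_3=0$. This contradicts $z_3-z_1=w_{345}u_2>0$.

Thus $24$ is the only ordinary edge and, symmetrically, $u_4>u_1$ and $d_{45}>0$. From $\hl_{145}\geq\hl_{135}$ we obtain $u_4>u_3$. Therefore
\[
\beta_{\tau_{45}}(345)-\beta_{\tau_{45}}(135)=(u_4-u_1)(u_3-u_4)-d_{45}<0,
\]
and (\ref{eq:S}) gives $\tau_{12}<\tau_{45}$. By symmetry, $\tau_{45}<\tau_{12}$ as well, which is absurd.
\end{proof}

We may now take $e=12$ and $e'=15$, with $\Delta:=u_2-u_5>0$. Put $t:=w_{345}$ and $t':=w_{234}$. We have
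\[
d_{12}=m+u_1u_2>d_{15}=m+u_1u_5\geq0,\qquad a_5>0,
\]
so $\ell_{345}=z_5=0$. For an ordinary edge $g$, (\ref{eq:S}) reads
\begin{align}
\beta_{\tau_{15}}(345)&\geq\beta_{\tau_{15}}(V\setminus g)&&\text{if $g$ meets }12,\label{eq:S1}\\
\beta_{\tau_{12}}(234)&\leq\beta_{\tau_{12}}(V\setminus g)&&\text{if $g$ meets $15$ and }d_{15}>0.\label{eq:S2}
\end{align}

\begin{lemma}
Every ordinary edge is $25$ or $34$.
\end{lemma}
\begin{proof}
The vertices $3$ and $4$ play the same role, so it suffices to exclude $13$, $23$ and $45$.

Suppose that $13$ is an edge. A second ordinary edge can only be $25$, $24$ or $45$. Lemma \ref{lem:iso} excludes $25$. If $24$ is an edge, then $\hl_{125}\geq\hl_{135}$ gives $d_{13}\geq d_{12}>m$, whereas $\hl_{123}-\hl_{135}=\Delta(m-d_{13})\geq0$. So $d_{24}=d_{25}=0$. Then $(u_3-u_2)\ell_{45}=\hl_{345}-\hl_{245}>0$, and (\ref{eq:S1}) gives $(u_3-u_2)(u_4-u_1)\geq0$. Hence $\ell_{45}>0$, $u_3>u_2$ and $u_4\geq u_1$. Since
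\[
0\leq\hl_{125}-\hl_{245}=(u_1-u_4)\ell_{25}-d_{12}u_5-(d_{15}-d_{45})u_2,
\]
we have $d_{45}>0$. If $d_{15}>0$, then (\ref{eq:S2}) gives $(u_3-u_5)(u_4-u_1)+d_{45}\leq0$, which is false. If $d_{15}=0$, then $\hl_{145}\geq\hl_{245}$ gives $u_1\geq u_2$, and $\ell_{25}\geq0$ gives $u_2\geq u_1$. Thus $p_{15}=p_{25}$, and the triple $234$ may be replaced by $134$. This produces an interval system for the order $2,1,3,4,5$. Hence neither $13$ nor $14$ is an edge.

Suppose that $23$ is an edge. Then $\hl_{125}\geq\hl_{145}$ gives $d_{45}u_1\geq d_{12}u_5$, so $45$ is an edge. As this is not an interval system, $d_{15}>0$. Applying (\ref{eq:S1}) to $23$ and (\ref{eq:S2}) to $45$ gives
\[
(u_3-u_1)(u_4-u_1)+d_{15}\geq0\geq(u_3-u_1)(u_4-u_1)+d_{12},
\]
contrary to $d_{12}>d_{15}$.

Finally, if $45$ is the only ordinary edge, then $\hl_{125}\geq\hl_{123}$ gives $d_{15}=0$, and we have an interval system.
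\end{proof}

Put $\Phi:=p_{125}$, $\ell:=\ell_{34}$ and $z:=\ell_{125}\geq0$. We now have
\begin{equation}\label{eq:Phi}
f=\Phi p_{34}-(t+t')N,\qquad N:=\frac{tp_{12}+t'p_{15}}{t+t'}.
\end{equation}
Since $\ell_{ijk}=L(y^3)+m(u_i+u_j+u_k)+p_{ijk}(\mu)$, comparison with $\ell_{345}=0$ gives
\begin{equation}\label{eq:zz}
z=t-u_5\ell+m(u_1-\tau_{34})-u_1u_2u_5-d_{25}u_1.
\end{equation}

\begin{lemma}
We have $d_{25}=0$.
\end{lemma}
\begin{proof}
Suppose that $h:=d_{25}>0$, and put $\epsilon:=u_5-u_1$. Then $t=\hl_{345}-\hl_{134}=\epsilon\ell$, so $\epsilon>0$, and (\ref{eq:S1}) gives $\tau_{34}\geq u_1+u_5$. By (\ref{eq:zz}), $-m(\tau_{34}-u_1)>u_1u_2u_5$. As $-m\leq u_1u_5$, it follows that $\tau_{34}>u_1+u_2$. This violates (\ref{eq:S2}) unless $d_{15}=0$. Hence $m=-u_1u_5$ and $d_{12}=u_1\Delta$.

Let $\gamma:=\Delta t'/(t+t')$ and $\gamma':=\Delta-\gamma$, so that $N=p_{12}-\gamma y$. Since $a_1>a_5>0$, we have $z_1=z_5=0$. With $\ell_{234}=(u_2-u_1)\ell-t'$, (\ref{eq:z}) then gives
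\begin{equation}\label{eq:h}
h+u_1\epsilon=u_1\Delta-\epsilon^2\gamma/\gamma'.
\end{equation}
Division by $N$ yields
\[
\Phi=(y+u_5+\gamma)N-D(y+u_*),\quad D:=\gamma(u_1+\gamma')+h,\quad Du_*:=u_1(\gamma u_5+h).
\]
Both $p_{12}$ and $p_{15}$ interlace $\Phi$, hence so does $N$. The root of the remainder therefore lies between the roots of $N$, and so
\[
N=(y+u_*)(y+u_1+u_2-\gamma-u_*)-D',\qquad D'\geq0.
\]
Thus $\Phi$ is the polynomial of a path with edge weights $D',D$, and $N$ is that of its first two vertices. By (\ref{eq:Phi}), $f\in\mathcal H$, provided that the three loops of this path are nonnegative.

We have $u_*\leq u_5\leq\mu$ and $u_5+\gamma<u_2\leq\mu$, so it suffices to show that $u_*\geq u_1-\gamma$. By (\ref{eq:h}),
\[
\frac{D}{\gamma}(u_*-u_1+\gamma)=h+u_1(\epsilon+\gamma-\gamma')+\gamma\gamma'=\gamma\Big(2u_1+\gamma'-\frac{\epsilon^2}{\gamma'}\Big).
\]
The middle expression is positive if $\epsilon\geq\gamma'$, and the last is positive if $\epsilon\leq\gamma'$. Hence $f\in\mathcal H$, a contradiction.
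\end{proof}

\begin{proposition}\label{prop:one}
Some optimal system has exactly one triple.
\end{proposition}
\begin{proof}
We continue with the system above. It is not an interval system, so $d_{15}>0$. Hence $\ell_{234}=0$ and $t'=t+\Delta\ell$.

\emph{Step 1: $a_1=0$.} Suppose not. Vary $\Delta=a_5-a_2$ slightly, keeping
\[
a_2,\quad a_1+a_5,\quad d_{12}\Delta,\quad p_{15}-d_{12},\quad t\Delta,\quad t+t'
\]
fixed. Then $\Phi=(x-a_2)(p_{15}-d_{12})+d_{12}\Delta$ is unchanged, and $G:=tp_{12}+t'p_{15}$ changes only by a constant. With $c:=p_{15}(a_2)-d_{12}$, the value $G(a_2)=(t'-t)d_{12}+ct'$ is a strictly concave function of $1/\Delta$. It can therefore be decreased, contrary to the maximality of $f$.

\emph{Step 2: basic inequalities.} By homogeneity, we may assume that $u_1=\mu=1$. Rebalance $34$ so that $u_3=u_4=:v$. The system stays optimal, and $\mu,m$ are unchanged; the minimality of the number of edges is no longer needed. Put
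\[
\pi:=u_2u_5,\qquad\rho:=1+u_5-2v,\qquad\omega:=\rho+v,\qquad W:=\rho+u_2.
\]
In each direction $\delta$ below, the entries $\delta_{345}$ and $\delta_{234}$ are determined by the equation in Lemma \ref{lem:opt}(ii). They are found by reducing that equation modulo $p_{15}$ or $p_{12}$, using $p_{12}-p_{15}=\Delta y$.

The direction $\delta_{12}=1$, $\delta_{15}=-1$ has $\delta_{345}=-\rho$, $\delta_{234}=\rho+\Delta$ and $H=-2\rho-\Delta$. Hence $\rho\geq-\Delta/2$. It follows that $v<1$, $z_3=0$, $\omega>0$ and $m+W=d_{15}+1+u_2-2v>0$. By (\ref{eq:zz}),
\begin{equation}\label{eq:t'}
t'=z+u_2\ell+m(2v-1)+\pi.
\end{equation}
Since $\ell_{134}=t+(1-u_5)\ell$, we have $z_2-z_5=\Delta((1+u_5)\ell-t)\geq0$, that is,
\begin{equation}\label{eq:zbound}
z\leq\ell+m(1-2v)-\pi.
\end{equation}
Since $\ell_{124}=z+d_{15}u_2$, the equation $z_3=z_5$ reads
\[
t'=(v-u_5)z+(m+u_5)(m+2u_2v-\pi).
\]
Eliminating $t'$ by (\ref{eq:t'}), and then $\ell$ by (\ref{eq:zbound}), gives $(\omega+u_2)z\leq(m-\pi)(m+W)$. Hence $m\geq\pi>0$.

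Let $\delta^0$ have $\delta_5=1$, $\delta_3=\delta_4=-\frac12$ and $\delta_{15}=-1$. It becomes an admissible direction when $\omega$ is placed on one further edge and the triples are adjusted. The two terms of $H$ involving $\delta_{234}$ cancel, and the terms involving neither triple nor the further edge sum to
\[
H_0:=-\tfrac34z+m(1-u_2)+u_2(1-\omega).
\]

\emph{Step 3: $d_{34}=0$.} Otherwise $z=0$. Taking $\delta^0$ with $\delta_{34}=\omega$ gives
\[
H=H_0-\omega u_2=m(1-u_2)-u_2(\rho+u_5),
\]
so $\rho+u_5\geq0$, that is, $W\geq\Delta$. The direction $\delta_{15}=1$, $\delta_{34}=-1$ has
\[
H=\delta_{234}-u_2=(\ell+m+W)/\Delta-u_2>0,
\]
a contradiction. Thus $p_{34}=(y+v)^2$ and $\ell=m+v^2$.

\emph{Step 4: $\rho>\frac12$.} Suppose that $\rho\leq\frac12$, so that $v\geq\frac14$. Take $\delta^0$ with $\delta_{12}=\omega$. Modulo $p_{15}$, the loops and edges contribute
\[
\big((u_2-v)(y+u_5)-\Delta(1+u_5)\big)(\ell-\rho y)+d_{12}(y+u_5)(y+v)-t'y-\omega t
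\]
to $\sum\delta_Cp_{V\setminus C}$. With (\ref{eq:t'}), this gives
\[
\delta_{345}=\frac{v(2m+v^2+W)+z}{\Delta}-\rho(2v+\rho),\qquad H=H_0+\omega(\delta_{345}+v^2-u_5v).
\]
The terms of $H$ containing $m$ or $z$ sum to at least $2\omega vm+(\omega-\frac34)z$. Since $\omega+v\geq1$, and $z\leq2m\omega+v^2$ by (\ref{eq:zbound}), this is at least $-(\frac34-\omega)^+v^2$.

Next, $v^2+W=\Delta+Y$, where $Y:=v^2+u_5+\rho$. As $v\geq(1-\rho)/2$, we have $Y\geq\rho^+$. Also, $1/\Delta\geq2-\Delta\geq2-u_2$. Therefore
\[
\frac H\omega\geq v+v^2-v\rho-\rho^2+(1-u_2)v\rho^++u_2\frac{1-\omega}{\omega}-\frac{(\frac34-\omega)^+}{\omega}v^2.
\]
If $\rho\leq0$, then $\frac14\leq\omega\leq v<1$ and $-v\rho-\rho^2\geq0$, so the right-hand side is at least $v+v^2-2v^2>0$. If $\rho>0$, then $\omega>\frac12$ and $(1-\omega)/\omega\geq1-\omega\geq\frac12-v$, so it is at least
\[
(1-u_2)\big(v+\tfrac12v^2-\rho^2\big)+u_2\big(\tfrac12+\tfrac12v^2-v\rho-\rho^2\big)>0.
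\]
Both cases contradict $H\leq0$.

\emph{Step 5: a new realisation.} Put $s:=u_2+u_5$. Then
\[
\Phi=y^3+(1+s)y^2+(\pi-2m)y-\pi-ms
\]
is negative at $y=-u_5$ and positive at $y=-s/2$. Hence $\Phi=(y+\theta)P$ with $u_5<\theta<s/2$. Let $\Lambda:=-L(P)$. Comparing coefficients gives
\[
\Lambda=m+\theta+(\theta-u_5)(u_2-\theta)\geq m+\theta,\qquad\theta\Lambda=\pi+m(s-\theta).
\]
Thus $(u_2-\theta)(m+\theta)\leq(1-\theta)\Lambda$ and $(u_2-\theta)m\leq\theta\Lambda$. Adding, we obtain $(u_2-\theta)(2m+\theta)\leq\Lambda$.

Let $R:=(y+v)(y+\min(v,\theta))$. We claim that
\begin{equation}\label{eq:G}
(u_2-\theta)L(R)\leq\Lambda/2.
\end{equation}
If $v\leq\frac12$, this holds because $L(R)\leq m+\theta/2$. If $v>\frac12$, then $\rho>\frac12$ forces $\theta>u_5>\frac12$, and it holds because $L(R)\leq m+\theta\leq\Lambda$.

The coefficient of $y$ is $1+s-\theta$ in $P$, and at most $2v$ in $R$. In $N$ it lies between $1+u_5$ and $1+s/2$, since $t\leq t'$. Hence $N=cP+c'R+r$, where $c,c'>0$ and $c/c'\geq\rho/(u_2-\theta)$. Applying $L$ and using (\ref{eq:G}) gives $r=c\Lambda-c'L(R)\geq0$. Therefore
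\[
f=P\cdot(y+\max(v,\theta))\cdot R-(t+t')(cP+c'R+r).
\]
As polynomials in $x$, both $P$ and $R$ have real roots with nonnegative sum, and the middle factor has a nonnegative root. So $f$ is the polynomial of an interval system with $p_{12}=P$, $p_{45}=R$ and triples $345$, $123$. This contradiction completes the proof.
\end{proof}

\section{Proof of main result}

By Proposition \ref{prop:one}, there are optimal systems whose only triple is $345$. Put $t:=w_{345}$ and $\tau:=u_1+u_2$. A \emph{cross edge} is one that joins $12$ to $345$. Call such a system \emph{minimal} if it has the fewest cross edges and, subject to this, the fewest edges. By Lemma \ref{lem:notriple}, $t$ cannot reach $0$ in any of the deformations below.

\begin{lemma}
In a minimal system, all $u_i>0$. In particular, there are no quadruples.
\end{lemma}
\begin{proof}
Suppose that $u_o=0$. Any quadruples contribute a multiple of $y$ to $f$, so they may be pooled into $V\setminus o$, for any such $o$. If two ordinary edges meet, shift them together with $345$ and $V\setminus o$, in a direction that does not decrease $w_{V\setminus o}$. This removes an edge. Hence the ordinary edges are pairwise disjoint.

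If there is no cross edge, then we have an interval system for an order with $o$ at one end. If the only cross edge is $23$, then $\hl_{345}>\hl_{145}$ gives $u_3>u_1$, so $o\neq3$. For $o\in\{1,4,5\}$ we again have an interval system. For $o=2$ we obtain one by interchanging $a_1$ and $a_2$, giving $123$ the weight $d_{23}u_1$, and moving the quadruple to $2345$.

So let $13$ and $24$ be edges. If $d_{12}=0$, then $m=-u_1u_2$. Either $o\in\{1,2\}$, or $\ell_{1o}\geq0$ gives $u_1u_2=0$, so we may take $o\in\{1,2\}$. The order $1,3,5,4,2$ then gives an interval system. Hence $d_{12}>0$.

Apply Lemma \ref{lem:opt}(ii), compensating with $345$ and $V\setminus o$. The direction $\delta_{13}=1$, $\delta_{12}=-1$ has $H=u_2-u_3$, so $u_3\geq u_2$. By Lemma \ref{lem:F}, this forces $u_3=u_2=0$. Likewise $u_4=u_1=0$. Now $\hl_{345}>\hl_{245}$ gives $u_5>0$. But the direction $\delta_{13}=\delta_{24}=1$, $\delta_{12}=-2$ has $H=u_5$, a contradiction.
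\end{proof}

The \emph{slope} of an ordinary edge $g$ is $\beta_\tau(V\setminus g)$.

\begin{lemma}\label{lem:min}
A minimal system has the following properties:
\begin{enumerate}
\item[\textup{(i)}] no three ordinary edges meet pairwise;
\item[\textup{(ii)}] ordinary edges that meet have different slopes, and in a path of three ordinary edges, the middle slope is above both of the others or below both;
\item[\textup{(iii)}] if two vertices of $345$ are both joined to one vertex of $12$, then at least one of them is joined to the other vertex of $12$.
\end{enumerate}
\end{lemma}
\begin{proof}
Three ordinary edges that meet pairwise, or two of equal slope that meet, could be shifted together with $345$. This gives (i) and the first part of (ii). For a path with slopes $b,b',b''$, take $\delta=(b'-b'',b''-b,b-b')$ on its edges and compensate with $345$. Then $H$ is a positive multiple of $(b'-b'')(b-b')$, which completes (ii).

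For (iii), suppose that $d_{23},d_{24}>0$ and $d_{13}=d_{14}=0$. Then
\begin{align*}
f={}&p_{34}p_{125}-\big(d_{23}(x-a_4)+d_{24}(x-a_3)\big)p_{15}+(d_{23}d_{45}+d_{24}d_{35})(x-a_1)\\
&-\big(d_{35}(x-a_4)+d_{45}(x-a_3)+t\big)p_{12}.
\end{align*}
Multiply $d_{23}-d_{24}$ by a factor increasing from $1$, and divide $a_3-a_4$ and $d_{35}-d_{45}$ by the same factor. Keep the three corresponding sums and $p_{34}$ fixed. Only the constant in the last bracket changes, and $t$ absorbs the change. If $d_{23}=d_{24}$, first shrink the other two differences to $0$, after which $d_{23}-d_{24}$ may be varied freely. In both cases a cross edge is removed, contrary to minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:systems}]
Take a minimal system. Suppose first that no two cross edges are disjoint. By Lemma \ref{lem:min}(iii), two cross edges can then only be of the form $1k,2k$. But
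\[
d_{1k}(x-a_2)+d_{2k}(x-a_1)=(d_{1k}+d_{2k})(x-a)
\]
with $a$ between $a_1$ and $a_2$, so rebalancing $12$ merges these two edges. Hence there is at most one cross edge, say $23$. Merging $34$ and $35$ in the same way gives an interval system.

We may therefore assume that $13$ and $24$ are edges. We distinguish four cases, according to the neighbours of $5$.

\emph{Case 1: $5$ lies on no edge.} Lemma \ref{lem:iso} gives $d_{12}=d_{14}=d_{23}=0$. By (\ref{eq:k}), $\hl_{125}=\kappa\geq d_{13}u_2>0$, so $d_{34}=0$. This is an interval system for the order $1,3,5,4,2$.

\emph{Case 2: $5$ is joined to $1$ or $2$.} Say that $15$ is an edge. By Lemma \ref{lem:min}(iii), after interchanging $3$ and $5$ if necessary, $25$ is an edge. By (i), the only possible ordinary edge outside the path $3,1,5,2,4$ is $34$. It is excluded by (ii), since slopes cannot alternate around a pentagon.

From $\hl_{245}=\hl_{234}\leq\hl_{124}$ we obtain
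\[
(u_5-u_3)\ell_{24}=d_{25}u_4,\qquad(u_1-u_3)\ell_{24}\geq d_{12}u_4.
\]
Thus $\ell_{24}>0$, $u_5>u_3$ and $u_1\geq u_3$. Symmetrically, $\ell_{13}>0$ and $u_2\geq u_4$. If $d_{12}=0$, then $\ell_{24},\ell_{13}>0$ give $u_4>u_1\geq u_3>u_2\geq u_4$, which is absurd. So $d_{12}>0$, and Lemma \ref{lem:F}, applied to the edge $15$, gives $u_4<u_1$. Hence
\[
\beta_\tau(245)-\beta_\tau(234)=(u_5-u_3)(u_4-u_1)-d_{25}<0.
\]
That is, $13$ has smaller slope than $15$, and so, by (ii), has $25$. By symmetry, $15$ has smaller slope than $25$, a contradiction.

\emph{Case 3: $5$ is joined to exactly one of $3,4$, and to neither of $1,2$.} Say that $45$ is an edge. The only other possible edges are $12$ and $23$. One of them is present, as otherwise the order $1,3,5,4,2$ gives an interval system. By Lemma \ref{lem:F}, $d_{12}\geq m\geq d_{13}>0$ and $u_3+u_5<u_2$. Hence $z_3=\ell_{345}=0$ and $\ell_{13}>0$. Since $z_4-z_5=d_{24}\ell_{13}>0$, we have $a_4=0$, so $u_4\geq u_2>u_3$.

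Put $s:=d_{24}-m=u_2u_4-\ell_{24}$. The inequality $z_3\leq z_5$ reads
\[
d_{13}\ell_{24}+d_{23}\ell_{14}\leq(u_3-u_5)\ell_{124}.
\]
By (\ref{eq:k}), $\kappa=d_{13}u_2+d_{23}u_1$ and $0\leq\ell_{124}\leq\kappa$, so the right-hand side is less than $u_4\kappa$. If $s\leq0$, then the left-hand side is at least $u_4\kappa$. Hence $s>0$.

Next, $z_3\leq z_1$ gives $tu_2\leq d_{12}\ell_{45}$, while $t=\hl_{345}-\hl_{245}=(u_3-u_2)\ell_{45}+d_{24}u_5$. Thus
\[
u_2u_5(m+s)\leq\ell_{45}\big(m+u_2(u_1+u_2-u_3)\big).
\]
Also, $\hl_{124}\geq\hl_{245}$ reads
\[
u_2\ell_{45}\leq X:=(u_5-u_1)s-(u_4-u_2)m.
\]
It follows that $X>0$ and $u_2^2u_5(m+s)<(m+u_2\tau)X$. On the other hand, $X\leq u_5s\leq u_2u_4u_5$, and $\tau(u_5-u_1)\leq u_2u_5$ because $u_5<u_2$. Therefore
\[
(m+u_2\tau)X\leq mu_2u_4u_5+u_2^2u_5s-u_2^2(u_4-u_2)m\leq u_2^2u_5(m+s),
\]
a contradiction.

\emph{Case 4: $5$ is joined to both $3$ and $4$.} The ordinary edges form the path $1,3,5,4,2$. As this is not an interval system, $d_{12}>0$.

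We first arrange that $a_3=a_4=0$. If $a_3>0$, then $z_3-z_5=d_{13}\ell_{24}$ gives $\ell_{24}=0$. If $p_{24}\neq p_{12}$, take $\delta_{13}=\delta_{45}=1$ and $\delta_{35}=-2$, compensating with $345$ and $135$. This gives $H=u_2>0$, which is impossible. So $p_{24}=p_{12}$. Rebalancing $35$ then changes $f$ by a multiple of $d_{13}p_{24}-d_{45}p_{12}$, which $t$ absorbs. By minimality no edge disappears, so we can lower $a_3$ to $0$. Treat $a_4$ likewise. Thus $u_3=u_4=\mu$.

By (\ref{eq:k}), $\kappa=d_{13}u_2=d_{24}u_1$. The slopes of $45$ and $35$ differ by $d_{24}-d_{13}$, which is nonzero. So we may assume that $u_1<u_2$ and $d_{13}<d_{24}$. Moreover,
\begin{equation}\label{eq:t}
t=\hl_{345}-\hl_{245}=(\mu-u_2)\ell_{45}+d_{24}u_5-d_{35}\mu.
\end{equation}
If $a_2=0$, then $\ell_{13}=d_{12}-d_{13}\geq0$, and $\hl_{123}=\hl_{135}$ gives
\[
d_{35}u_1=d_{12}u_5+(\mu-u_5)d_{13}\geq\mu d_{13}=d_{24}u_1.
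\]
Then $t\leq0$ by (\ref{eq:t}), which is false. Hence $a_1>a_2>0$.

Put $\Theta:=\tau-\mu-u_5$. The direction
\[
\delta_1=1,\quad\delta_2=-1,\quad\delta_{12}=u_1-u_2,\quad\delta_{35}=\Theta,\quad\delta_{45}=-\Theta,\quad\delta_{345}=d_{24}-d_{13}
\]
is admissible and has $H=-\Theta(d_{13}+d_{24})$. Hence $\Theta\geq0$. The equations $\hl_{124}=\hl_{245}$, $\hl_{123}=\hl_{135}$ and $z_1=z_2$ read
\[
u_2\ell_{45}=(u_5-u_1)d_{24}+\Theta m,\quad u_1\ell_{35}=(u_5-u_2)d_{13}+\Theta m,\quad d_{24}\ell_{35}=d_{13}\ell_{45}.
\]
Solving them gives
\[
\ell_{45}=d_{24}u_5/\tau,\qquad\ell_{35}=d_{13}u_5/\tau,\qquad\Theta m=\kappa(\tau-u_5)/\tau.
\]
Since $\tau-u_5\geq\mu$, we have $m>0$. Since $\Theta+u_5\leq u_1$,
\[
\ell_{35}<\ell_{45}=\frac{m\,\Theta u_5}{u_1(\tau-u_5)}\leq\frac{mu_1}{4\mu}\leq\frac m4.
\]
Now (\ref{eq:t}) and $d_{35}>m-\ell_{35}$ give $t<(\mu+u_1)\ell_{45}+\mu\ell_{35}-\mu m<0$.

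Every case is contradictory. Hence $\mathcal S=\mathcal H$, which proves Theorem \ref{thm:systems} and, with it, Theorem \ref{thm:main}.
\end{proof}

The matrices in Theorems \ref{thm:main} and \ref{thm:six} are Hessenberg. Our last example shows that such realisations are not available for every $n$.

\begin{example}
Place five directed paths, with $16,9,17,11,21$ vertices, around a circle. Join the last vertex of each path to the first vertex of both neighbouring paths, and let $A$ be the $74\times74$ adjacency matrix. There are two Hamiltonian cycles and five other cycles, of lengths $(l_1,\ldots,l_5)=(25,26,28,32,37)$. The disjoint pairs of cycles are those of lengths $l_i$ and $l_{i+2}$, with indices modulo $5$.

Consider any system with the same polynomial. Its sets of positive weight with fewer than $50$ elements have the sizes $l_i$, with total weight $1$ for each size. The sums $l_i+l_j$, $i\leq j$, are distinct, and the coefficient of $x^{74-l_i-l_{i+2}}$ is $1$. Hence every such set of size $l_i$ is disjoint from every such set of size $l_{i+2}$.

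In an interval system, we would obtain a cyclic sequence of five intervals, each disjoint from the next. As five is odd, one of them would lie between its two neighbours. These three intervals would need at least $75$ vertices. So no nonnegative Hessenberg matrix has the spectrum of $A$.
\end{example}

\end{document}
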